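\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\one{\mathbf{1}}

\title{On the mean and the distribution of the stopping time\\ of the Collatz map in $\F_q[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $T$ be the map on $\F_q[x]$ with $T(f)=\frac fx$ if $f(0)=0$ and $T(f)=\frac{(x+1)f-f(0)}{x}$ otherwise. Let $\tau(f)$ be the number of steps that $f$ needs to reach a cycle, and let $\rho(n)$ be the average of $\tau$ over the polynomials of degree $n$. Inselmann proved that $\rho(n)=2n+o(n)$ for $q=2$. We prove for every $q$ that $\rho(n)=qn-\kappa+O(e^{-c\log^2n})$ with constants $\kappa$ and $c>0$. We also determine all cumulants of $\tau$ to this precision and prove a local limit theorem. Finally, we show for $q=2$ that the maximal stopping time in degree $n$ is at least a constant times $n\log n$.
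\end{abstract}

\section{Introduction}

The Collatz map sends an even positive integer $n$ to $\frac n2$ and an odd one to $3n+1$. Whether every orbit contains $1$ is a famous open problem; see \cite{lagarias} for a survey and \cite{Tao} for a result on almost all orbits. Hicks, Mullen, Yucas and Zavislak \cite{Hicks} introduced an analogue in $\F_2[x]$, which Behajaina and Paran \cite{BP1,BP2} extended to other coefficient rings. For a finite field $\F_q$, this map $T_0$ and its acceleration $T$ are given by
$$T_0(f)=\begin{cases}\frac fx&\text{if }f(0)=0,\\ (x+1)f-f(0)&\text{if }f(0)\neq0,\end{cases}
\qquad
T(f)=\begin{cases}\frac fx&\text{if }f(0)=0,\\ \frac{(x+1)f-f(0)}{x}&\text{if }f(0)\neq0.\end{cases}$$
The \textit{stopping time} $\tau(f)$ is the least $k\geq0$ such that $T^k(f)$ is periodic under $T$, and $\tau_0(f)$ is defined in the same way for $T_0$. Both maps commute with multiplication by non-zero constants, so we only consider monic polynomials. Let $P_n$ be the set of monic polynomials of degree $n$ and $\nu_n$ the uniform probability measure on it. The \textit{average stopping times} are
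$$\rho(n)=\frac1{q^n}\sum_{f\in P_n}\tau(f),\qquad \rho_0(n)=\frac1{q^n}\sum_{f\in P_n}\tau_0(f).$$

For $q=2$ every non-zero polynomial reaches $1$ \cite{Hicks}. In this case $\tau(f)$ is the number of $T$-steps from $f$ to $1$, and for $f\neq1$ the number of $T_0$-steps is $\tau_0(f)+1$. Alon, Behajaina and Paran \cite{alon} improved the quadratic bound of \cite{Hicks} to $\tau_0(f)=O(\deg(f)^{1.5})$. They conjectured that $\rho_0(n)$ is of linear order for $q=2$, and they asked for its growth over the other prime fields. Inselmann \cite{Ins} proved their conjecture by showing that
$$\rho(n)=2n+o(n)\quad\text{and}\quad\rho_0(n)=3n+o(n)\qquad(q=2).$$
We know of no sharper estimate, and of no asymptotic formula for $q>2$. Our main result replaces $o(n)$ by a constant, up to an error smaller than every power of $n$, and it holds over all finite fields.

\begin{thm}\label{main}
For every prime power $q$ there are real numbers $\kappa$, $\kappa_0$ and $c>0$ such that
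$$\rho(n)=qn-\kappa+O\big(e^{-c\log^2n}\big)\quad\text{and}\quad\rho_0(n)=(2q-1)n-\kappa_0+O\big(e^{-c\log^2n}\big).$$
\end{thm}

The proof also gives the distribution of $\tau$. Put $\theta=1-\frac1q$ and let $\gamma(j)=\frac1q\theta^{j-1}$, $j\geq1$, be the geometric distribution with mean $q$ and variance $q(q-1)$. Its $n$-fold convolution $\gamma^{*n}$ is the law of the waiting time for the $n$-th zero in a random sequence of elements of $\F_q$.

\begin{thm}\label{law}
Let $\xi_n(k)=\nu_n(\{f\in P_n\mid\tau(f)=k\})$.
\begin{enumerate}
\item For each $r\geq1$ there is a constant $a_r$ such that the $r$-th cumulants of $\xi_n$ and $\gamma^{*n}$ differ by $a_r+O_r(e^{-c\log^2n})$ for some $c>0$. In particular, the variance of $\tau$ is $q(q-1)n+a_2+O(e^{-c\log^2n})$.
\item We have $\sum_k|\xi_n(k)-\gamma^{*n}(k)|=O(n^{-1/2})$ and, uniformly in $k$,
$$\xi_n(k)=\frac1{\sqrt{2\pi q(q-1)n}}\exp\left(-\frac{(k-qn)^2}{2q(q-1)n}\right)+O\left(\frac1n\right).$$
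\end{enumerate}
In particular, $(\tau-qn)/\sqrt{q(q-1)n}$ converges in distribution to the standard normal law.
\end{thm}

The argument of \cite{Ins} cuts an orbit into blocks and bounds the deviation in each block separately, so it does not see the cancellation between blocks. We instead compare $P_{n+1}$ with $P_n$. When an orbit first drops from degree $n+1$ to degree $n$, it is uniformly distributed in a residue class modulo a power of $x+1$. We show that the iteration forgets this class. For this we adapt the method of Tao \cite{Tao} for the integers. From there we take the reduction to Fourier coefficients by a convolution and Plancherel's theorem, the grouping of steps in pairs, and the picture of a random walk among triangles on which no cancellation occurs. Tao obtains decay faster than every power, and he suggests that an analysis in natural density should keep track of the multiplier as well as the offset of the iterated map. We do this in the polynomial setting. The rate $e^{-c\log^2n}$ comes from a multiscale estimate for the walk, Proposition~\ref{manyscales}.

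Our last result concerns the extreme values of $\tau$ for $q=2$. Alon, Behajaina and Paran \cite[Section 4]{alon} suspected that the maximal stopping time is not linear in the degree, and they reported experiments pointing to a lower bound $n\log n$. We prove this bound up to a constant factor.

\begin{thm}\label{worst}
Let $q=2$. There is $c>0$ such that $\max_{f\in P_n}\tau(f)\geq cn\log n$ for all large $n$. Moreover, for every $A>0$ there is $C_A>0$ such that for all large $n$
$$\nu_n(\{f\in P_n\mid\tau(f)\geq An\})\geq2^{-C_An/\log n}.$$
\end{thm}

In \cite{Ins} the proportion of $f\in P_n$ with $|\tau(f)-2n|>\epsilon n$ is shown to be at most $C_\epsilon e^{-D_\epsilon\sqrt n}$. By Theorem~\ref{worst}, this bound cannot be made exponentially small in $n$.

\section{On the mean and the distribution of the stopping time}

Let $\N=\{0,1,2,\dots\}$, let $p$ be the characteristic of $\F_q$, and write $y=x+1$. We call $f$ \textit{even} if $f(0)=0$ and \textit{odd} otherwise. The letters $c,C$ denote positive constants that may change from line to line. These constants, the implied constants and the meaning of ``large'' depend only on $q$ unless indicated. We write $\|\cdot\|$ for the $\ell^1$-norm. We will use Hoeffding's inequality \cite{Hoeffding}: if $X$ is a sum of $r$ independent random variables with values in $\{0,1\}$, then each of the events $X\geq\E X+u$ and $X\leq\E X-u$ has probability at most $e^{-2u^2/r}$ for $u\geq0$.

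The map $T$ preserves the leading coefficient. It lowers the degree of an even polynomial by one and preserves the degree of an odd one. Hence periodic monic polynomials are odd. Let $d(f)$ be the degree of $T^{\tau(f)}(f)$. We start with two elementary facts; quadratic bounds as in the first go back to \cite{Hicks,BP1}.

\begin{lem}\label{basic}
Suppose that $f\in P_n$.
\begin{enumerate}
\item $\tau(f)\leq pn^2$.
\item If $\tau(f)\geq1$, then $\tau_0(f)=2\tau(f)-n+d(f)-1$. If $\tau(f)=0$, then $\tau_0(f)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
On odd polynomials $T$ agrees with the linear map $\Pi=\mathrm{id}+\Sigma$, where $\Sigma(g)=\frac{g-g(0)}x$. Let $j\geq1$ and let $Q$ be the power of $p$ with $j<Q\leq pj$. On polynomials of degree at most $j$ we have $\Pi^Q=\mathrm{id}+\Sigma^Q=\mathrm{id}$. Thus an orbit has at most $pj$ non-periodic members of degree $j$. Since $T(1)=1$, summing over $j$ gives 1.

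The $T_0$-orbit arises from the $T$-orbit by inserting the even polynomial $xT(h)$ after each odd member $h$. This settles 2.\ for $\tau(f)=0$. Otherwise let $g=T^{\tau(f)}(f)$. The first $\tau(f)$ steps of $T$ include $n-d(f)$ even ones, so $T_0$ reaches $g$ after $2\tau(f)-n+d(f)$ steps. As $\Pi$ is injective, $g$ has only one odd $T$-preimage $g'$, and $g'$ is periodic. Hence $g'$ does not occur before $g$. The $T_0$-orbit therefore arrives at $g$ from $xg=T_0(g')$, which is $T_0$-periodic. The member before $xg$, if there is one, is $x^2g$. It is not $T_0$-periodic, since all later members have smaller degree.
\end{proof}

Let $R=\F_q[x,x^{-1}]$ and $R_M=R/y^MR=\F_q[x]/(y^M)$.

\begin{defn}
For a word $w=(w_1,\dots,w_m)\in\F_q^m$ put
$$K_s=K_s(w)=\#\{i\leq s\mid w_i\neq0\},\qquad K(w)=K_m(w),\qquad Z(w)=\sum_{s=1}^mw_sx^{-s}y^{K_{s-1}}\in R.$$
The \textit{$m$-word of $f$} is the word with $w_s=T^{m-s}(f)(0)$. Note the reversed order.
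\end{defn}

If $w'$ has length $M$, then the concatenation $w'w''$ satisfies
\begin{equation}\label{concat}
Z(w'w'')=Z(w')+x^{-M}y^{K(w')}Z(w'').
\end{equation}
The first two parts of the next lemma are the familiar coding by parity sequences, due to Terras \cite{Terras} for the integers; for polynomials compare \cite{Nichols,BP2,Ins}.

\begin{lem}\label{coding}
Suppose that $w\in\F_q^m$ and $f\in\F_q[x]$.
\begin{enumerate}
\item If $f$ has $m$-word $w$, then $T^m(f)=x^{-m}y^{K(w)}f-Z(w)$.
\item $f$ has $m$-word $w$ if and only if $y^{K(w)}f\equiv x^mZ(w)\pmod{x^m}$. In particular, the $m$-word is uniformly distributed under $\nu_n$ for $m\leq n$.
\item $w$ is determined by $m$, $K(w)$ and the class of $Z(w)$ in $R_m$.
\item $\nu_n(\tau\leq m)\leq\theta^{n-m}$ for $m\leq n$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1.\ follows by induction from \eqref{concat} with $M=1$. Note that $x^mZ(w)$ is a polynomial of degree less than $m$. The congruence in 2.\ is necessary by 1., and it has exactly one solution modulo $x^m$. Also, the $m$-word of $f$ depends only on $f$ modulo $x^m$. So we obtain an injective map from the $q^m$ residue classes to the $q^m$ words. It is a bijection, and 2.\ follows. For 3., the polynomial $x^mZ(w)$ is determined by its class modulo $y^m$, and by 2.\ the pair $(K(w),x^mZ(w))$ determines $w$. Finally, if $\tau(f)\leq m$, then $T^i(f)$ is odd for $m\leq i<n$. Thus 4.\ follows from 2.
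\end{proof}

From now on $w_1,w_2,\dots$ are independent and uniformly distributed in $\F_q$. Then $K_0=0,K_1,K_2,\dots$ is a random walk that moves up by one with probability $\theta$ and stays otherwise. The Fourier coefficients of $Z(w)$ will be controlled by the visits of this walk to the non-zero entries of an array.

\begin{defn}
An \textit{array of width $D$} is a map $b:\N^2\to\F_q$ such that for all $i,s\in\N$
\begin{equation}\label{pascal}
b(i+1,s+1)=b(i,s)+b(i,s+1)\qquad\text{and}\qquad b(D,s)\neq0.
\end{equation}
We call $b(\cdot,s)$ its \textit{row $s$}. A time $s$ is a \textit{hit} if $b(K_s,s)\neq0$.
\end{defn}

The zeros of an array form triangles with non-zero sides. Such triangles also occur, for a different purpose, in \cite[Section 3]{Ins}.

\begin{lem}\label{triangle}
Let $b$ be an array.
\begin{enumerate}
\item If none of the times $s,\dots,s+h$ is a hit, then row $s+h$ vanishes on $[K_s,K_s+h]$.
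\item Let $[i_0,i_1]$ be a maximal interval in $\N$ on which row $t$ vanishes, and suppose that $s_0=t-(i_1-i_0)\geq0$. Then for $s_0\leq s\leq t$ we have $b(i_0+s-s_0+1,s)\neq0$ and, if $i_0\geq1$, also $b(i_0-1,s)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
If row $s+h$ vanishes on $[K_s,K_s+h]$, then by \eqref{pascal} row $s+h+1$ is constant on $[K_s,K_s+h+1]$. This interval contains $K_{s+h+1}$, so 1.\ follows by induction on $h$. For 2.\ use $b(i,s-1)=b(i+1,s)-b(i,s)$. It shows by downward induction on $s$ that $[i_0,i_0+s-s_0]$ is a maximal interval on which row $s$ vanishes.
\end{proof}

The next lemma is the heart of the proof. A walk with few hits has to cross a large triangle. It is unlikely to enter this triangle near the apex, and on its way to one of the sides it makes a hit at each of many scales.

\begin{lem}\label{onescale}
Put $\eta=\frac1{2q^2}$. Let $b$ be an array of large width $D$, and let $V$ be the number of hits $s$ with $K_s<(1-\eta)D$. Then $\E e^{-V}\leq D^{-c}$.
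\end{lem}
\begin{proof}
Put $S=\lfloor(1+\frac1q)D\rfloor$ and $h=\lfloor D^{3/4}\rfloor$. Call the walk \textit{regular} if
$$|K_{s+r}-K_s-\theta r|\leq r^{2/3}\quad\text{whenever } s\geq0,\ r\geq D^{1/8}\text{ and }s+r\leq S.$$
By Hoeffding's inequality this fails with probability at most $2(S+1)^2\exp(-2D^{1/24})$. Since $\theta S\leq(1-2\eta)D$, a regular walk has $K_S<(1-\eta)D$, so $V$ counts all its hits in $[0,S]$.

Let $\mathcal T=\{S-2jh\mid j\in\N,\ j<\log D\}$. For each $t\in\mathcal T$ with $b(\lfloor\theta t\rfloor,t)=0$, let $[i_0,i_1]$ be the maximal interval containing $\lfloor\theta t\rfloor$ on which row $t$ vanishes, and let $s_0=t-(i_1-i_0)$. These numbers depend on $t$ and $b$, but not on the walk. From $\theta t<D$ and $b(D,t)\neq0$ we get $i_1<D$. Hence $s_0\geq t-D\geq\frac D{2q}$, and the binomial variable $K_{s_0}$ takes each value with probability $O(D^{-1/2})$. So with probability $1-O(D^{-1/4}\log D)$ the walk is regular and satisfies
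\begin{equation}\label{apex}
|K_{s_0}-i_0|>D^{1/4}+1\quad\text{for all these }t.
\end{equation}
It suffices to show that every such walk has $V\geq c\log D$.

This is clear if each of the disjoint intervals $[t-h,t]$, $t\in\mathcal T$, contains a hit. Otherwise fix $t\in\mathcal T$ such that $[t-h,t]$ contains none. By Lemma~\ref{triangle}.1, row $t$ vanishes on $[K_{t-h},K_{t-h}+h]$. This interval contains $K_t$. It also contains $\lfloor\theta t\rfloor$, because $K_{t-h}=\theta t-\theta h+O(D^{2/3})$. Thus $i_0,i_1,s_0$ are defined for this $t$, and $i_0\leq K_t\leq i_1$. For $s_0\leq s\leq t$ put
$$g_s=\begin{cases}i_0-1-K_s&\text{if }K_{s_0}<i_0,\\ K_s-(i_0+s-s_0+1)&\text{if }K_{s_0}>i_0.\end{cases}$$
Then $g_{s_0}>D^{1/4}$ by \eqref{apex}, and $g_t<0$. In the first case $g_s$ drops by one at every non-zero letter, and in the second case at every zero letter. It does not change at the other letters.

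Let $r$ be an integer in $[D^{1/8},D^{1/4}]$ and choose $s$ with $g_s=r$. Then $s+r<t$. By Lemma~\ref{triangle}.2 we have $b(K_s+r,s+r)\neq0$ in the first case and $b(K_s,s+r)\neq0$ in the second. So by Lemma~\ref{triangle}.1 there is a hit $u\in[s,s+r]$. By regularity, at least $\frac r{2q}$ of the letters $w_{s+1},\dots,w_{s+r}$ are zero and at least $\frac r{2q}$ are non-zero. Hence
$$\frac r{2q}\leq g_{s+r}\leq g_u\leq r.$$
As $r$ runs through the powers of $3q$ in $[D^{1/8},D^{1/4}]$, the intervals $[\frac r{2q},r]$ are disjoint. We obtain at least $\frac{\log D}{8\log(3q)}-1$ different hits.
\end{proof}

\begin{prop}\label{manyscales}
Let $b$ be an array of large width $D$, and let $W$ be the number of hits $s$ with $K_s\leq D-D^{3/4}$. Then $\E e^{-W}\leq e^{-c\log^2D}$.
\end{prop}
\begin{proof}
Put $D_0=D$ and $D_{j+1}=\lfloor\eta D_j\rfloor$. At least $c\log D$ indices $j$ satisfy $D_j\geq D^{4/5}$. For each of them let $\sigma_j$ be the first time $s$ with $K_s=D-D_j$, which is almost surely finite. Let $V_j$ be the number of hits $s\geq\sigma_j$ with $K_s<D-\eta D_j$. These hits occur before the walk reaches $D-D_{j+1}$, and they are counted by $W$ because $\eta D_j\geq D^{3/4}$. Thus $W\geq\sum_jV_j$.

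Given the walk up to time $\sigma_j$, the map $(i,s)\mapsto b(i+D-D_j,s+\sigma_j)$ is an array of width $D_j$. By the strong Markov property and Lemma~\ref{onescale}, the conditional expectation of $e^{-V_j}$ is at most $D_j^{-c}\leq D^{-4c/5}$. The claim follows by conditioning successively.
\end{proof}

Fix a non-trivial additive character $\psi$ of $\F_q$. An $\F_q$-linear form $\lambda:R\to\F_q$ has \textit{level} $N\geq1$ if it vanishes on $y^NR$ but not on $y^{N-1}R$.

\begin{prop}\label{fourier}
Suppose that $\lambda$ has level $N$, that $k\geq N-N^{2/3}$ and that $m\in\N$. Then, with $w=(w_1,\dots,w_m)$,
$$\left|\E\left[\psi(\lambda(Z(w)))\,\one_{K_m=k}\right]\right|\leq Ce^{-c\log^2N}.$$
\end{prop}
\begin{proof}
We may assume that $N$ is large. Put $b(i,s)=\lambda(y^{i+1}x^{-s-2})$ and $D=N-2$. The recurrence in \eqref{pascal} holds because $y=x+1$. Since $x\equiv-1\pmod y$, we have $b(D,s)=(-1)^s\lambda(y^{N-1})\neq0$. So $b$ is an array of width $D$. Call a time $s$ \textit{useful} if it is an even number, it is a hit, and exactly one of $w_{s+1},w_{s+2}$ is non-zero. Let $U$ be the number of useful times $s\leq m-2$.

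Condition on the values $K_s$ for all even $s\leq m$, and also on $w_m$ if $m$ is odd. This fixes $K_m$ and the useful times $s\leq m-2$. The pairs $(w_{s+1},w_{s+2})$ with $s$ even remain independent, and $\psi(\lambda(Z(w)))$ becomes a product of factors of modulus one, each depending on at most one pair. If $s$ is useful, its pair is uniformly distributed among the pairs $(\varepsilon,0)$ and $(0,\varepsilon)$ with $\varepsilon\neq0$. Its factor is then $\psi(\varepsilon A)$ or $\psi(\varepsilon B)$ respectively, where
$$A=\lambda(y^{K_s}x^{-s-1}),\qquad B=\lambda(y^{K_s}x^{-s-2}),\qquad A+B=b(K_s,s)\neq0.$$
If exactly one of $A,B$ is non-zero, the mean of the factor is $\frac12(1-\frac1{q-1})$. If both are non-zero, then $q\geq3$ and the mean is $-\frac1{q-1}$. In both cases its modulus is at most $\frac12$. It therefore suffices to bound $\E[2^{-U}\one_{K_m=k}]$.

Suppose that $s$ is a hit and condition on $w_1,\dots,w_s$. Since $b(K_s,s)=b(K_s+1,s+1)-b(K_s,s+1)$, the time $s+1$ is a hit with probability at least $\frac1q$. Hence, whatever the parity of $s$, one of $s,s+1$ is useful with probability at least $q^{-3}$.

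Let $\sigma_1,\sigma_2,\sigma_3,\dots$ be the first, fourth, seventh, \dots\ hit, with $\sigma_j=\infty$ if this hit does not exist. For finite $\sigma_j$ let $I_j$ be the indicator that $\sigma_j$ or $\sigma_j+1$ is useful. It is determined by the letters up to time $\sigma_j+3\leq\sigma_{j+1}$. Successive conditioning gives, for every $J\geq1$,
$$\E\left[2^{-I_1-\dots-I_J}\one_{\sigma_J<\infty}\right]\leq\left(1-\tfrac12q^{-3}\right)^J.$$
Let $W$ be as in Proposition~\ref{manyscales}. If $K_m=k$ and $W\geq3J$, then $K_{\sigma_J}\leq D-D^{3/4}\leq k-3$. Hence $\sigma_J\leq m-3$ and $U\geq I_1+\dots+I_J$. Therefore
$$\E\left[2^{-U}\one_{K_m=k}\right]\leq\left(1-\tfrac12q^{-3}\right)^J+\Prob(W<3J)\leq\left(1-\tfrac12q^{-3}\right)^J+e^{3J}\,\E e^{-W}.$$
Now apply Proposition~\ref{manyscales} and take for $J$ the integer part of a small multiple of $\log^2D$.
\end{proof}

We can now show that the iteration forgets residue classes modulo powers of $y$. For $\ell\leq n$ and $a\in R_\ell$, let $\nu_n^a$ be the uniform probability measure on the $q^{n-\ell}$ polynomials in $P_n$ that lie in the class $a$. We write $T^m_*$ for the push-forward under $T^m$.

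\begin{prop}\label{mixing}
Suppose that $m=\lfloor\frac n2\rfloor$, $0\leq\ell\leq\sqrt n$ and $a\in R_\ell$. Then $\|T^m_*\nu_n^a-T^m_*\nu_n\|\leq Ce^{-c\log^2n}$.
\end{prop}
\begin{proof}
We may assume that $n$ is large. Since $\nu_n$ is the average of the measures $\nu_n^{a'}$ with $a'\in R_\ell$, it suffices to compare $\nu_n^a$ with each $\nu_n^{a'}$. Let $w=(w_1,\dots,w_m)$. For $0\leq k\leq m$ define a measure on $R_{k+\ell}$ by
$$\mu_k(z)=\Prob\big(K(w)=k,\ Z(w)\equiv z\bmod y^{k+\ell}\big).$$
Let $g\in P_{n-m+k}$. By Lemma~\ref{coding}, the $f\in P_n$ with $T^m(f)=g$ correspond bijectively to the words $w$ with $K(w)=k$ for which $f=x^my^{-k}(g+Z(w))$ is a polynomial. Such an $f$ lies in the class $a$ exactly if $Z(w)\equiv x^{-m}y^ka-g\pmod{y^{k+\ell}}$, and this congruence already implies that $f$ is a polynomial. Thus
$$T^m_*\nu_n^a(g)=q^{m-n+\ell}\mu_k(x^{-m}y^ka-g).$$
Every class in $R_{k+\ell}$ contains $q^{n-m-\ell}$ elements of $P_{n-m+k}$. With $h_k=x^{-m}y^k(a'-a)$ we obtain
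\begin{equation}\label{sumk}
\|T^m_*\nu_n^a-T^m_*\nu_n^{a'}\|=\sum_{k=0}^m\|\mu_k-\mu_k(\cdot+h_k)\|.
\end{equation}
By Hoeffding's inequality, the terms with $k>(1-\frac1{2q})m$ contribute $O(e^{-cn})$.

Fix $k\leq(1-\frac1{2q})m$ and put $M=k+\ell$ and $m'=m-M\geq\frac m{3q}$. Write $w=w'w''$ with $w'$ of length $M$ and $w''$ of length $m'$. By \eqref{concat} we have $\mu_k=\sum_{j=0}^k\alpha_j*\beta_j$, where for $z\in R_M$
$$\alpha_j(z)=\Prob\big(K(w')=j,\ Z(w')\equiv z\big),\qquad\beta_j(z)=\Prob\big(K(w'')=k-j,\ x^{-M}y^jZ(w'')\equiv z\big).$$
Lemma~\ref{coding}.3 gives $\alpha_j(z)\leq q^{-M}$. Write $\widehat\alpha(\chi)=\sum_z\alpha(z)\chi(z)$ for the additive characters $\chi$ of $R_M$. By Plancherel's theorem, $\sum_\chi|\widehat{\alpha_j}(\chi)|^2=q^M\sum_z\alpha_j(z)^2\leq1$. The Cauchy--Schwarz inequality and Plancherel's theorem now give
\begin{equation}\label{plancherel}
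\|\alpha_j*\beta_j-(\alpha_j*\beta_j)(\cdot+h_k)\|^2\leq\sum_\chi|\widehat{\alpha_j}(\chi)|^2|\widehat{\beta_j}(\chi)|^2|1-\chi(h_k)|^2\leq4\max_{\chi(h_k)\neq1}|\widehat{\beta_j}(\chi)|^2,
\end{equation}
where an empty maximum is $0$.

If $k-j<\frac{m'}4$, then $|\widehat{\beta_j}(\chi)|\leq\|\beta_j\|\leq e^{-m'/8}$ by Hoeffding's inequality. Suppose that $k-j\geq\frac{m'}4$ and $\chi(h_k)\neq1$. We can write $\chi=\psi\circ\lambda$ with a linear form $\lambda$ on $R$ that vanishes on $y^MR$. It does not vanish on $y^kR$, since $y^k$ divides $h_k$. Hence the form $z\mapsto\lambda(x^{-M}y^jz)$ has a level $N$ with $k-j<N\leq k-j+\ell$. In particular $N\geq\frac m{12q}$ and $N-(k-j)\leq\sqrt n\leq N^{2/3}$. Proposition~\ref{fourier} gives $|\widehat{\beta_j}(\chi)|\leq Ce^{-c\log^2n}$. We insert these bounds into \eqref{plancherel} and \eqref{sumk}. There are at most $(m+1)^2$ pairs $(k,j)$, and this factor is absorbed by decreasing $c$.
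\end{proof}

Let $\Lambda_n$ be the law on $\N^2$ of $X(f)=(\tau(f),d(f))$ under $\nu_n$. Convolution with $\gamma$ is taken in the first coordinate. The next proposition says that raising the degree by one adds an independent geometric variable to the stopping time, up to a very small error.

\begin{prop}\label{step}
For $n\geq1$ put $\Delta_n=\Lambda_n-\gamma*\Lambda_{n-1}$. For every $r\in\N$,
$$\sum_{k,d\in\N}(1+k+d)^r\,|\Delta_n(k,d)|=O_r\big(e^{-c\log^2n}\big).$$
\end{prop}
\begin{proof}
We estimate $\Delta_{n+1}$ for large $n$. Let $m,\ell,a$ be as in Proposition~\ref{mixing}. We have $X(f)=X(T^m(f))+(m,0)$ unless $\tau(f)<m$. By Lemma~\ref{coding}.4, the exceptional set has measure at most $q^\ell\theta^{n-m}=O(e^{-cn})$ under both $\nu_n^a$ and $\nu_n$. Thus
\begin{equation}\label{forget}
\|X_*\nu_n^a-\Lambda_n\|\leq Ce^{-c\log^2n}.
\end{equation}

For $0\leq\ell\leq\sqrt n$ and a word $w=(0,w_2,\dots,w_{\ell+1})$ with $w_2,\dots,w_{\ell+1}\neq0$, let $E_w$ be the set of $f\in P_{n+1}$ whose $(\ell+1)$-word is $w$. The first even member in the orbit of such an $f$ is $T^\ell(f)$. So the sets $E_w$ are pairwise disjoint, and $X(f)=X(T^{\ell+1}(f))+(\ell+1,0)$ on $E_w$. By Lemma~\ref{coding}, $E_w$ has $q^{n-\ell}$ elements, and $T^{\ell+1}$ maps it injectively into the set of $g\in P_n$ with $g\equiv-Z(w)\pmod{y^\ell}$. This set has the same size. Hence $T^{\ell+1}$ carries the uniform measure on $E_w$ to some $\nu_n^a$.

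For fixed $\ell$ the sets $E_w$ have total measure $(q-1)^\ell q^{-\ell-1}=\gamma(\ell+1)$, and the $f$ that lie in no $E_w$ for any $\ell\leq\sqrt n$ have measure at most $\theta^{\sqrt n}$. Together with \eqref{forget} this gives $\|\Delta_{n+1}\|\leq Ce^{-c\log^2n}$.

It remains to insert the weights. We always have $d\leq n+1$. For $k\leq2p(n+1)^2$ the weight is $O_r(n^{2r})$, which is absorbed by decreasing $c$. For larger $k$, Lemma~\ref{basic}.1 gives $\Lambda_{n+1}(k,d)=0$ and $\sum_d(\gamma*\Lambda_n)(k,d)\leq\theta^{k/2}$, so these terms contribute $O_r(e^{-cn})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\rho(0)=0$, and by Proposition~\ref{step}
$$\epsilon_n:=\rho(n)-\rho(n-1)-q=\sum_{k,d}k\,\Delta_n(k,d)=O\big(e^{-c\log^2n}\big).$$
Put $\kappa=-\sum_{n\geq1}\epsilon_n$. Then $\rho(n)=qn-\kappa-\sum_{j>n}\epsilon_j$, and the last sum is $O(e^{-c\log^2n})$ with a smaller $c$. In the same way, using the weight $d$, the mean of $d(f)$ over $P_n$ is $d_\infty+O(e^{-c\log^2n})$ for a constant $d_\infty$. Since $\nu_n(\tau=0)\leq\theta^n$, Lemma~\ref{basic}.2 gives the formula for $\rho_0(n)$ with $\kappa_0=2\kappa+1-d_\infty$.
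\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
Put $\delta_n=\xi_n-\gamma*\xi_{n-1}$, the first marginal of $\Delta_n$. The first $r$ moments of $\xi_n$ and of $\gamma*\xi_{n-1}$ are $O_r(n^{2r})$, and by Proposition~\ref{step} they differ by $O_r(e^{-c\log^2n})$. The $r$-th cumulant is a fixed polynomial in these moments, and it is additive under convolution. So the $r$-th cumulant of $\xi_n$ is the sum of those of $\xi_{n-1}$ and $\gamma$, up to $O_r(e^{-c\log^2n})$. Summing over $n$ as before proves 1.

Since $\xi_0$ is the point mass at $0$, we have
\begin{equation}\label{telescope}
\xi_n-\gamma^{*n}=\sum_{j=1}^n\delta_j*\gamma^{*(n-j)}.
\end{equation}
Write $\nabla\mu=\mu-\mu(\cdot-1)$. As $\delta_j$ has total mass zero, for $s\in\{1,\infty\}$ we get
$$\|\delta_j*\gamma^{*i}\|_s\leq\sum_kk|\delta_j(k)|\cdot\|\nabla\gamma^{*i}\|_s\leq Ce^{-c\log^2j}\,\|\nabla\gamma^{*i}\|_s.$$
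The characteristic function of $\gamma$ at $u\in[-\pi,\pi]$ has modulus $(1+2q(q-1)(1-\cos u))^{-1/2}\leq e^{-cu^2}$. Fourier inversion gives $\|\gamma^{*i}\|_\infty=O((i+1)^{-1/2})$ and $\|\nabla\gamma^{*i}\|_\infty=O((i+1)^{-1})$. The negative binomial distribution $\gamma^{*i}$ is unimodal, so $\|\nabla\gamma^{*i}\|_1=2\|\gamma^{*i}\|_\infty$. Splitting the sum \eqref{telescope} at $j=\frac n2$, we obtain
$$\|\xi_n-\gamma^{*n}\|_1=O(n^{-1/2})\quad\text{and}\quad\|\xi_n-\gamma^{*n}\|_\infty=O(n^{-1}).$$
Finally we use the classical local limit theorem \cite[Chapter VII]{Petrov}: for a distribution on the integers with span one and finite third absolute moment, the $n$-fold convolution differs by $O(\frac1n)$, uniformly on the integers, from the normal density with the same mean and variance. Applied to $\gamma$, it completes the proof of 2.
\end{proof}

\begin{rem}
We have no closed form for $\kappa$, and we do not know whether the error term in Theorem~\ref{main} is optimal. Proposition~\ref{manyscales}, however, is optimal for $q=2$ apart from the value of $c$. Let $D=2^m-1$, and put $b(i,s)=\binom{D-i+s}{s}$ for $i\leq D$ and $b(i,s)=0$ for $i>D$. This is an array of width $D$. Let $s_r=2^{m+1}-2^{r+1}$. The event that $K_{s_r}=K_{s_r+1}=\frac{s_r}2$ for $0\leq r\leq m$ has probability at least $\prod_{r=0}^mc2^{-r/2}\geq e^{-C\log^2D}$. On this event, for $r\geq1$ and $s=s_r+u$ with $1\leq u<2^r$, we have $2^r-u\leq D-K_s<2^r$. So there is a carry in the binary addition of $D-K_s$ and $s$, and $s$ is not a hit by Kummer's theorem. Hence $W\leq m$ on this event, and $\E e^{-W}\geq e^{-C\log^2D}$. A smaller error term would thus need a source of cancellation other than the number of hits.
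\end{rem}

\section{A lower bound for the maximal stopping time}

In this section $q=2$, and we prove Theorem~\ref{worst}. For $m\geq2$ put
$$M=4^m,\qquad L=4M^2,\qquad N=LM=4^{3m+1},\qquad F(z)=\frac1{1+z^{L+1}}\in\F_2[[z]].$$
We fix a polynomial $f$ of degree $n\geq N-1$ with
\begin{equation}\label{top}
z^nf(1/z)\equiv F(z)\pmod{z^N}.
\end{equation}
The simplest example is $f=\sum_{i<M}x^{N-1-i(L+1)}$. This choice is modelled on a family proposed on numerical grounds, for a related map, in \cite[Section 3]{Ins}. The description of an orbit by the coefficients of $(1+z)^kz^nf(1/z)$ comes from \cite{alon}; see also \cite{Ins}.

\begin{defn}
Let $a(k,j)$ be the coefficient of $z^j$ in $(1+z)^kz^nf(1/z)$. We call $a(k,\cdot)$ \textit{row $k$}, and $j$ a \textit{position}. Noting that $a(k,0)=1$, define $H_0=n$ and $H_{k+1}=\max\{j\leq H_k\mid a(k,j)=1\}$.
\end{defn}

Put $f_{k,j}=\sum_{i=0}^ja(k,i)x^{j-i}$, so that $f=f_{0,n}$. Then $T(f_{k,j})=f_{k+1,j}$ if $a(k,j)=1$, and $T(f_{k,j})=f_{k,j-1}$ otherwise. Hence the orbit of $f$ passes through $f_{k,H_k}$ after at least $k$ steps, and
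\begin{equation}\label{height}
H_k\geq1\quad\text{implies}\quad\tau(f)>k.
\end{equation}
We will repeatedly use that $H_k\geq j$ and $a(k,j)=1$ imply $H_{k+1}\geq j$. Only positions $j<N$ will occur. There $a(k,j)$ is the coefficient of $z^j$ in $(1+z)^kF$, and it has period $N$ in $k$ because $(1+z)^N=1+z^N$.

The first lemma shows that $H_k$ hardly decreases during most of a period. The second shows that it decreases at a bounded average rate during the rest.

\begin{lem}\label{slow}
Suppose that $2\leq V<M$, that $N$ divides $k_0$ and that $H_{k_0}\geq VL$. Then $H_{k_0+(V-1)L}\geq(V-1)L$.
\end{lem}
\begin{proof}
For $k\leq j<N$, the entry $a(k,j)$ is the sum of the $\binom kl$ with $l\equiv j\pmod{L+1}$. This is the coefficient of $z^j$ in $(1+z)^k$ in the ring $\F_2[z]/(z^{L+1}-1)$, with exponents read modulo $L+1$. In this ring $(1+z)^L=1+z^{-1}=z^{-1}(1+z)$. So for $k=u(L-1)+r$ with $u\geq0$ and $1\leq r\leq L-1$ we have $(1+z)^k=z^{-u}(1+z)^r$, and the coefficient of $z^{-u}$ is $1$.

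Put $j_0=(V-1)(L+1)\leq VL$. For $1\leq k<(V-1)L$, written as above, put $j_k=j_0-u$. Then $u\leq V-1$, so $j_k\geq(V-1)L>k$. Thus $(j_k)$ is non-increasing, and $a(k_0+k,j_k)=a(k,j_k)=1$ for $0\leq k<(V-1)L$. Inductively $H_{k_0+k+1}\geq j_k$, and the claim follows.
\end{proof}

\begin{lem}\label{bounded}
Suppose that $4\leq V\leq M$, $u\in\N$ and $H_{uL}\geq VL$. Then $H_{(u+1)L}\geq(V-3)L$.
\end{lem}
\begin{proof}
Put $C_i=\sum_{l=0}^i\binom ulz^{i-l}$, a polynomial of degree $i$. From $(1+z)^{uL}=(1+z^L)^u$ we see that, on the positions below $N$, row $uL+r$ is given by
\begin{equation}\label{blocks}
\sum_{i<M}z^{iL}(1+z)^rC_i.
\end{equation}
The $i$-th summand is supported in $[iL,iL+r+M)$.

Let $e_i\leq i$ be the multiplicity of $1+z$ in $C_i$. We have $C_i=zC_{i-1}+\binom ui$. If $e_i>e_{i-1}$, then $\binom ui$ is odd and $C_i(1)=0$, so $e_{i-1}=0$. Hence we can choose $v\in\{V-2,V-3\}$ with $e_v\leq e_{v-1}$. We go through the rows $uL+r$, $0\leq r<L$, in three stages.

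First let $r<L-M$. The summands in \eqref{blocks} have disjoint supports. The lowest term of summand $v+1$ has a position in $[(v+1)L,(v+2)L)$ that does not depend on $r$. Thus $H_{(u+1)L-M}\geq(v+1)L$.

Next let $r=L-h$ with $e_v<h\leq M$. Only summand $v$ contributes to the positions in $I=[vL+M,(v+1)L)$. We claim that the row has no $M$ consecutive zeros in $I$. Otherwise the coefficients of $z^i,\dots,z^{i+M-1}$ in $B=(1+z)^{L-h}C_v$ vanish for some $i$ with $M\leq i\leq L-M$. Let $B'$ be the part of $B$ of degree less than $i$. From $(1+z)^hB=(1+z^L)C_v$ we get $(1+z)^hB'\equiv C_v\pmod{z^{i+M}}$. Both sides have degree less than $i+M$, so they are equal. This contradicts $h>e_v$ and proves the claim. Hence, for a row $k$ of this stage, $H_k\geq j$ with $vL+2M\leq j\leq(v+1)L$ implies $H_{k+1}\geq j-M$. The stage has at most $M$ rows, so
$$H_{(u+1)L-e_v}\geq(v+1)L-M^2\geq vL+2M.$$

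Finally let $r=L-h$ with $1\leq h\leq e_v$. Now $(1+z)^h$ divides both $C_v$ and $C_{v-1}$, and $(1+z)^rC_i=(1+z^L)C_i/(1+z)^h$. So on the positions in $[vL,vL+M)$ the row agrees with
$$z^{vL}\,\frac{C_v+C_{v-1}}{(1+z)^h}.$$
This is non-zero, as $C_v$ and $C_{v-1}$ have different degrees. Its lowest term has a position in $[vL,vL+M)$ that does not depend on $h$. Thus $H_{(u+1)L}\geq vL\geq(V-3)L$.
\end{proof}

\begin{prop}\label{long}
Every $f$ of degree $n\geq N-1$ that satisfies \eqref{top} has $\tau(f)>(m-1)N$.
\end{prop}
\begin{proof}
Put $Y_0=1$ and $Y_{i+1}=4Y_i+4$. Then $Y_i=\frac13(7\cdot4^i-4)<3\cdot4^i$, so $M-Y_i\geq1$ for $i\leq m-1$. We show that $H_{iN}\geq(M-Y_i)L$ for these $i$. This holds for $i=0$. Suppose that it holds for some $i<m-1$, and put $V=M-Y_i$. Lemma~\ref{slow} gives $H_{iN+(V-1)L}\geq(V-1)L$. There remain $Y_i+1$ groups of $L$ rows before row $(i+1)N$. We apply Lemma~\ref{bounded} to each of them, which is allowed because $M-Y_{i+1}\geq1$. This gives
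$$H_{(i+1)N}\geq\big(V-1-3(Y_i+1)\big)L=(M-Y_{i+1})L.$$
In particular $H_{(m-1)N}\geq1$, and \eqref{height} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{worst}]
Let $n$ be large. For the first claim choose $m$ maximal with $N\leq n$. Then $N>\frac n{64}$ and $m-1\geq c\log n$, and Proposition~\ref{long} applies.

For the second claim choose $m$ minimal with $(m-1)N\geq An$. Then $m-2\geq c\log n$, and $(m-2)\frac N{64}<An$ by minimality. Hence $N\leq C_A\frac n{\log n}\leq n$. Condition \eqref{top} prescribes $N-1$ coefficients of $f\in P_n$, so it holds on a set of measure $2^{-(N-1)}$. On this set $\tau(f)>An$ by Proposition~\ref{long}.
\end{proof}

\begin{rem}
Together with the upper bound of \cite{alon}, Theorem~\ref{worst} places the maximal stopping time in degree $n$ between $cn\log n$ and $Cn^{1.5}$. Its exact order remains open.
\end{rem}

\end{document}
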